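\documentclass[acmsmall,nonacm]{acmart}
\usepackage{booktabs}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\fro}[1]{\lVert #1\rVert_F}

\title[Coupled Trajectories with Batched Execution]{Collecting Noisy Quantum Data Below the Monte Carlo Cost Using Coupled Trajectories with Batched Execution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batched trajectory simulators draw many shots from each statevector of a noisy quantum circuit. Shots from one trajectory share the same errors, however, and a dataset with the statistical value of $M$ independent shots still takes $\Omega(M)$ trajectories in the worst case. We present Coupled Trajectories with Batched Execution (CTBE), which removes this limit for arbitrary gates and arbitrary local noise. Let $\lambda$ be the total noise strength, which for Pauli noise is the expected number of faults. We prove that $O(\sqrt{(1+\lambda)M})$ coupled statevectors estimate any bounded statistic with the worst-case accuracy of $M$ independent shots. With $O(((1+\lambda)M/\varepsilon)^{2/3})$ statevectors, the entire dataset is within total variation distance $\varepsilon$ of $M$ independent shots. Both exponents of $M$ are optimal among low-rank methods that do not depend on the final measurement. The saving extends to running time. For $n$ qubits, $G$ operations and unital noise, ordinary linear algebra yields such a dataset in time $\tilde O(G(1+\lambda)2^n(M/\varepsilon)^{4/5}+Mn)$, whereas trajectories and density matrices take $G2^n\min(M,2^n)$ in the worst case. The results are analytical, and the speedup is paid for in memory.
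\end{abstract}

\maketitle

\section{Introduction}

Simulated measurement records, or shots, are used to benchmark quantum hardware and to train decoders for quantum error correction (QEC) \cite{bausch}. For a general noisy circuit with $n$ qubits and $G$ operations, there are two standard ways to obtain $M$ of them. One evolves the density matrix at cost $O(G4^n)$. The other evolves one stochastic trajectory per shot \cite{dalibard} at cost $O(G2^nM)$.

Pre-Trajectory Sampling with Batched Execution (PTSBE), due to Patti et al.\ \cite{ptsbe}, selects errors in advance and draws many shots from each resulting state. It raised statevector throughput by up to $10^6\times$ and produced $10^{12}$ shots in batches of $10^6$. Later work optimized its tensor network backend \cite{ptsbetn} and extended it to general channels and mid-circuit measurements \cite{follet}. These methods have a common limit: extra shots from a trajectory contain no new sample of the noise. With $L$ trajectories, the worst-case mean squared error stays of order $1/L$ however many shots are drawn. Users must therefore choose between correlated batches and roughly one trajectory per shot.

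In this work, we show that this choice can be avoided if the statevectors are allowed to interact. Coupled Trajectories with Batched Execution (CTBE) has three ingredients:
\begin{itemize}
\item A small deterministic \emph{head} holds the large eigenvalues of the density matrix, so that the remainder has a nearly flat spectrum.
\item A stochastic \emph{tail} holds the remainder. Each error is added coherently to the tail through a fast random unitary that mixes the trajectories.
\item All shots are drawn in one batch from the resulting low-rank state.
\end{itemize}

We prove that the mean squared error then falls as $1/L^2$. We also prove that, at fixed noise strength, $L$ statevectors supply order $L^{3/2}$ shots whose \emph{joint} distribution is close to that of independent shots. Table~\ref{tab:costs} lists the resulting costs, and Sec.~\ref{sec:lower} gives matching lower bounds on $L$. For example, $2^n$ nearly independent shots from any polynomial-size circuit with Pauli noise can be generated in time $2^{1.8n}\operatorname{poly}(n)$, down from $4^n\operatorname{poly}(n)$. To our knowledge, no earlier method is proven to beat both standard costs by a polynomial factor on unstructured circuits.

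\begin{table}[h]
\caption{Worst-case dependence on $M$, suppressing logarithms and factors that depend on $\lambda$ and $\varepsilon$. Time is in units of $G2^n$ and excludes writing the output. Criteria (E) and (S) are defined in Sec.~\ref{sec:model}. Ordinary matrix multiplication has $\mu=2$, and fast multiplication brings $\mu$ toward $1$ (Sec.~\ref{sec:cost}). Trajectories can be evolved one at a time, while the other methods store all their vectors at once.}
\label{tab:costs}
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Estimation (E)} & \multicolumn{2}{c}{Whole dataset (S)}\\
Method & Vectors & Time & Vectors & Time\\
\midrule
Density matrix & $2^n$ & $2^n$ & $2^n$ & $2^n$\\
Trajectories and PTSBE \cite{ptsbe,follet,tusq} & $M$ & $M$ & $M$ & $M$\\
CTBE, any noise (Cor.~\ref{cor:any}) & $M^{1/2}$ & $M^{\mu/2}$ & $M^{2/3}$ & $M^{2\mu/3}$\\
CTBE, unital noise, $\mu=2$ (Cor.~\ref{cor:unital}) & $M^{2/3}$ & $M^{2/3}$ & $M^{4/5}$ & $M^{4/5}$\\
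\bottomrule
\end{tabular}
\end{table}

\section{Background}

\subsection{Noisy Circuits and Faithful Datasets}\label{sec:model}

Let $N=2^n$. A circuit is a sequence of channels $\Phi_1,\dots,\Phi_G$ applied to $|0^n\rangle$, with
\[
\Phi_t(\rho)=\sum_{j=0}^{r-1}A_{t,j}\,\rho\,A_{t,j}^\dagger,\qquad \sum_j A_{t,j}^\dagger A_{t,j}=I .
\]
Here $r\ge2$ is a constant, and channels with fewer Kraus operators are padded with zeros. We assume that each $A_{t,j}$ can be applied to a vector in $O(N)$ operations. This covers all one- and two-qubit gates, noise channels and resets. We write $\rho$ for the final state and $P(x)=\langle x|\rho|x\rangle$ for the shot distribution. With $\|\cdot\|$ the operator norm, define
\[
\eta_t=\sum_{j\ge1}\|A_{t,j}\|^2,\qquad \lambda=\sum_t\eta_t,\qquad \gamma_t=\|\Phi_t(I)\|\in[1,1+\eta_t].
\]
A unitary gate has $\eta_t=0$. For a mixture of unitaries with the no-error term listed first, $\eta_t$ is the fault probability. Unital channels, which include all such mixtures, have $\gamma_t=1$.

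We judge a random dataset $(x_1,\dots,x_M)$ by two criteria.
\begin{description}
\item[(E)] For every fixed $f:\{0,1\}^n\to[-1,1]$, the average $\frac1M\sum_i f(x_i)$ estimates $\sum_xP(x)f(x)$ with mean squared error (MSE) at most $2/M$. Independent shots guarantee $1/M$.
\item[(S)] The joint law of the dataset is within total variation distance $\varepsilon$ of $P^{\otimes M}$.
\end{description}
Under (S), any downstream procedure, such as training a decoder or counting rare events, behaves as it would on independent shots except with probability $\varepsilon$.

\subsection{Trajectory and Low-Rank Simulation}

A trajectory is a state proportional to $A_{G,j_G}\cdots A_{1,j_1}|0^n\rangle$. PTSBE \cite{ptsbe,ptsbetn,follet} and tree-based simulators \cite{tusq} avoid repeating the work on identical trajectories or shared prefixes. Their shots are still drawn from individual trajectories, so Proposition~\ref{prop:lower}(a) applies to them. Other simulators gain speed from structure, such as Clifford or near-Clifford gates \cite{stim,clifft,takada} or a tractable tensor network \cite{pilot}. We assume no such structure.

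Deterministic low-rank evolution \cite{lret} discards small eigenvalues, and is accurate only when they carry little total weight. The closest precursor of CTBE is the method of Le Bris, Rouchon and Roussel \cite{lebris}, who use a low-rank solution as a control variate for independent trajectories. This reduces the variance of each trajectory, but the Monte Carlo error still falls as $1/L$.

\subsection{Tools from Randomized Linear Algebra and Statistics}

Several of our ingredients come from other fields. Treating large eigenvalues exactly and sampling the rest is the idea behind the Hutch++ trace estimator \cite{hutch}. Hutch++ needs exact matrix--vector products, which are not cheaply available for the output state of a noisy circuit. Our head update is the shrinkage step of Liberty's Frequent Directions \cite{fd}, except that we keep the part that it discards. Repeated unbiased low-rank compression has been used in machine learning \cite{benzing}.

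With a single column, our tail update is a discrete analogue of linear quantum state diffusion \cite{qsd}. Acting with a random unitary on a purifying index is the mechanism of decoupling \cite{decoupling}, and our unitaries are built from randomized Hadamard transforms \cite{ailon}. Criterion (S) is the one used in sample amplification \cite{axelrod}, and we verify it with the $\chi^2$ method for mixtures \cite{ingster}. Our contribution is the combined simulation algorithm and its upper and lower bounds.

\section{Coupled Trajectories with Batched Execution}\label{sec:method}

CTBE stores a head $U\in\mathbb C^{N\times k}$ and a tail $W\in\mathbb C^{N\times K}$, for a total of $L=k+K$ unnormalized statevectors. They represent the operator
\[
\hat\rho=H+\tau,\qquad H=UU^\dagger,\qquad \tau=WW^\dagger .
\]
We take $K$ to be a power of two with $K\ge rk$. A channel multiplies the number of columns by $r$, and the task is to restore the original number with no bias and little variance.

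\subsection{Coupled Trajectory Algorithm}

Algorithm~\ref{alg:ctbe} uses three operations.

\paragraph{Merge.} Two matrices $X,Y\in\mathbb C^{N\times K}$ are replaced by $X+YS$, where $S$ is a fresh random \emph{mixer}
\[
S=D_1F\,\Pi D_2\,FD_3 .
\]
Here $F$ is the real symmetric $K\times K$ Walsh--Hadamard unitary and $\Pi$ is a uniformly random permutation matrix. Each $D_i$ is diagonal, with entries uniform on $\{\pm1,\pm\mathrm i\}$. All choices are independent. A merge costs $O(NK\log K)$.

\paragraph{Shrink.} Given $V\in\mathbb C^{N\times rk}$, diagonalize $V^\dagger V$ by a unitary $Q$. The columns of $VQ$ are orthogonal, and we order their squared norms as $s_1\ge\dots\ge s_{rk}$. Put $\delta=s_{k+1}$. The new head $U$ consists of the first $k$ columns, rescaled to squared norms $s_i-\delta$. The \emph{spill} $Y$ consists of all $rk$ columns, rescaled to squared norms $\min(s_i,\delta)$ and padded with zeros to $K$ columns. Then $VV^\dagger=UU^\dagger+\Delta$ with $\Delta=YY^\dagger$. Since $\|\Delta\|\le\delta$ and $\Tr\Delta\ge k\delta$, the Frobenius norm satisfies
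\begin{equation}\label{eq:spill}
\fro{\Delta}\le\sqrt{\delta\Tr\Delta}\le \Tr\Delta/\sqrt k .
\end{equation}

\paragraph{Refresh.} Orthogonalize the columns of $[U,W]$ by the same kind of rotation. Assign the $k$ longest to the head and the other $K$ to the tail. This leaves $\hat\rho$ unchanged and gives $\|\tau\|\le\Tr H/k$, so that
\begin{equation}\label{eq:refresh}
\fro{\tau}^2\le \Tr\tau\,\Tr H/k .
\end{equation}

The circuit is divided in advance into $R$ consecutive \emph{epochs}, with a refresh between neighboring epochs. A single epoch, with no refresh, is allowed.

\begin{algorithm}[h]
\caption{CTBE}\label{alg:ctbe}
\KwIn{channels $\Phi_1,\dots,\Phi_G$ divided into epochs; sizes $k,K$; shot count $M$}
$U\gets[\,|0^n\rangle,0,\dots,0\,]$ and $W\gets0$\;
\For{$t=1,\dots,G$}{
  \If{$t$ begins an epoch other than the first}{$(U,W)\gets\texttt{Refresh}(U,W)$\;}
  $(U,Y_t)\gets\texttt{Shrink}([A_{t,0}U,\dots,A_{t,r-1}U])$\;
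  $X\gets A_{t,0}W$\;
  \For{$Y$ in $(A_{t,1}W,\dots,A_{t,r-1}W,\,Y_t)$}{
    $X\gets X+YS$ with a fresh mixer $S$\;
  }
  $W\gets X$\;
}
$\hat\rho\gets UU^\dagger+WW^\dagger$, kept in factored form\;
\KwOut{$M$ independent draws from $\hat P(x)=\langle x|\hat\rho|x\rangle/\Tr\hat\rho$ (from $|0^n\rangle$ if $\hat\rho=0$)}
\end{algorithm}

\subsection{Accuracy Guarantee}

Let $\lambda_e$ be the sum of $\eta_t$ over epoch $e$, and let $\ell=\max_e\lambda_e$. Let $\Gamma$ be the largest product of the $\gamma_t$ over an epoch. Set
\[
\Lambda=\lambda+R=\sum_e(\lambda_e+1),\qquad \kappa=\Gamma\Big(\frac1k+\frac{\ell+1}{K}\Big).
\]
The quantity $\kappa$ will control the purity of the tail.

\begin{theorem}\label{thm:main}
Let $K\ge\max(16,rk,10\Lambda)$. For every circuit, Algorithm~\ref{alg:ctbe} has the following properties.
\begin{enumerate}
\item[(a)] $\E\hat\rho=\rho$, and $\operatorname{Var}(\Tr O\hat\rho)\le5\kappa\Lambda/K$ for every Hermitian $O$ with $\|O\|\le1$.
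\item[(b)] For every $f:\{0,1\}^n\to[-1,1]$, the dataset average of $f$ has MSE at most $1/M+20\kappa\Lambda/K$.
\item[(c)] The joint law of the $M$ shots is within total variation distance $16M\Lambda\sqrt\kappa/K+e^{-M/4}$ of $P^{\otimes M}$.
\end{enumerate}
Parts (b) and (c) also hold if $\hat\rho/\Tr\hat\rho$ and $\rho$ are measured in any other fixed basis.
\end{theorem}

The bounds depend on neither $n$ nor $G$. When $\kappa=O(1/K)$, the variance is $O(\Lambda/K^2)$ and the leading term in (c) is $O(M\Lambda/K^{3/2})$.

\subsection{Error Labels}\label{sec:labels}

PTSBE records the errors behind each shot. CTBE superposes errors, so it does not retain the full history, but it can carry a short label. Suppose that each Kraus operator is assigned a $b$-bit string, such as the logical flips that it causes. Add $b$ qubits, and tensor each $A_{t,j}$ with the bit flips given by its string. This changes none of $r$, $\eta_t$ or $\gamma_t$. Measuring the added qubits returns the XOR of the strings along the trajectory. Theorem~\ref{thm:main} then applies to the labeled shots, at the price of a factor $2^b$ in $N$.

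\section{Scaling Analysis}\label{sec:scaling}

We first analyze one merge and then one epoch. Next we prove Theorem~\ref{thm:main}, derive the costs, and give the lower bounds.

\subsection{A Single Merge}

Fix $X,Y\in\mathbb C^{N\times K}$ and put $\alpha=XX^\dagger$ and $\beta=YY^\dagger$. Let $a_i$ be the columns of $XD_3^\dagger F$, and let $b_j$ be the columns of $YD_1F$. For every value of $D_1$ and $D_3$,
\begin{equation}\label{eq:frames}
\sum_ia_ia_i^\dagger=\alpha,\qquad \sum_jb_jb_j^\dagger=\beta .
\end{equation}
Let $\pi$ be the permutation of $\Pi$, and let $\xi_i$ be the diagonal entries of $D_2$. Since $S$ is unitary,
\[
(X+YS)(X+YS)^\dagger=\alpha+\beta+Z,\qquad Z=T+T^\dagger,\qquad T=\sum_i\xi_i\,b_{\pi(i)}a_i^\dagger .
\]

\begin{lemma}\label{lem:moments}
We have $\E Z=0$, and for every Hermitian $O$,
\[
\E(\Tr OZ)^2=\frac2K\Tr(O\alpha O\beta),\qquad \E\fro Z^2=\frac2K\Tr\alpha\,\Tr\beta .
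\]
\end{lemma}

\begin{proof}
The phases satisfy $\E\xi_i=0$, $\E\xi_i\xi_j=0$ and $\E\xi_i\bar\xi_j=\delta_{ij}$. Hence $\E Z=0$. Averaging over $\xi$ turns the two second moments into $2\sum_i|a_i^\dagger Ob_{\pi(i)}|^2$ and $2\sum_i\|a_i\|^2\|b_{\pi(i)}\|^2$. Each $\pi(i)$ is uniform, so \eqref{eq:frames} gives the claims.
\end{proof}

The next lemma bounds the effect of a merge on a whole dataset. For a nonnegative function $\nu$ on the outcomes, $\Poi(\nu)$ denotes the law of independent Poisson counts with means $\nu(x)$. We repeatedly use the fact that $\Tr(AB)\le\Tr A\,\Tr B$ for $A,B\succeq0$.

\begin{lemma}\label{lem:tv}
Let $K\ge16$, $m>0$ and $\Omega\succeq0$. Let $\{E_x\}$ be a finite measurement, with $E_x\succeq0$ and $\sum_xE_x=I$. Put $\nu(x)=\Tr E_x(\Omega+\alpha+\beta)$ and $\nu_S(x)=\nu(x)+\Tr E_xZ$. Then
\[
\TV\big(\E_S\Poi(m\nu_S),\ \Poi(m\nu)\big)\le 5m\fro\beta/K .
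\]
\end{lemma}

\begin{proof}
If $\nu(x)=0$, then $E_xX=E_xY=0$ and $\nu_S(x)=0$, so we discard such outcomes. Define vectors $g_{ij}$, indexed by the outcomes, by
\[
g_{ij}(x)=a_i^\dagger E_xb_j/\sqrt{\nu(x)} .
\]
Then $(\nu_S-\nu)/\sqrt\nu$ equals the real vector $u(\xi)=2\operatorname{Re}\sum_i\xi_ig_{i\pi(i)}$.

\emph{Step 1: averaging over $\xi$.} Fix $D_1$, $D_3$ and $\pi$. The $\chi^2$ divergence of the Poisson mixture from $\Poi(m\nu)$ satisfies
\[
1+\chi^2=\E_{\xi,\xi'}\exp\big(m\,u(\xi)\cdot u(\xi')\big),
\]
where $\xi'$ is an independent copy of $\xi$. This follows by multiplying two Poisson likelihood ratios and taking the expectation one outcome at a time.

Each $\xi_i$ can be written as $\frac{1+\mathrm i}{2}(\sigma_{2i-1}+\mathrm i\sigma_{2i})$ with independent uniform signs. Thus $u=\mathcal M\sigma$ for a real matrix $\mathcal M$, and
\[
C:=\mathcal M\mathcal M^{\mathsf T}=\E_\xi\, uu^{\mathsf T}=2\operatorname{Re}\sum_ig_{i\pi(i)}g_{i\pi(i)}^\dagger .
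\]
Because $\cosh s\le e^{s^2/2}$, the quantity $\E\exp(m\sigma^{\mathsf T}\mathcal M^{\mathsf T}\mathcal M\sigma')$ can only increase when we replace first $\sigma'$ and then $\sigma$ by standard Gaussian vectors. Put $\phi=m\fro C$, and let $c_i$ be the eigenvalues of $C$. For $\phi<1$, the Gaussian integral gives
\[
1+\chi^2\le\prod_i(1-m^2c_i^2)^{-1/2}\le(1-\phi^2)^{-1/2}.
\]
If $\phi^2\le8/9$, convexity in $\phi^2$ gives $\chi^2\le9\phi^2/4$, so $\TV\le\frac12\sqrt{\chi^2}\le3\phi/4$. Otherwise $\TV\le1\le3\phi/\sqrt8$. In both cases,
\begin{equation}\label{eq:tvC}
\TV\le\tfrac{3}{\sqrt8}\,m\fro C .
\end{equation}

\emph{Step 2: averaging over $\pi$.} We have $\fro C^2\le4\sum_{i,i'}|\langle g_{i\pi(i)},g_{i'\pi(i')}\rangle|^2$. Separating $i=i'$ from $i\ne i'$, and adding nonnegative terms to the second sum, gives
\begin{equation}\label{eq:split}
\E_\pi\fro C^2\le\frac4K\sum_{i,j}\|g_{ij}\|^4+\frac{4}{K(K-1)}\Big\lVert\sum_{i,j}g_{ij}g_{ij}^\dagger\Big\rVert_F^2 .
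\end{equation}
By \eqref{eq:frames}, the $(x,x')$ entry of the last matrix is $\Tr(E_x\beta E_{x'}\alpha)/\sqrt{\nu(x)\nu(x')}$. Apply Cauchy--Schwarz to $E_x^{1/2}\beta E_{x'}^{1/2}$ and $E_x^{1/2}\alpha E_{x'}^{1/2}$:
\[
|\Tr(E_x\beta E_{x'}\alpha)|^2\le\Tr(E_x\beta E_{x'}\beta)\,\Tr(E_x\alpha E_{x'}\alpha).
\]
The last factor is at most $\Tr(E_x\alpha)\Tr(E_{x'}\alpha)\le\nu(x)\nu(x')$. The squared Frobenius norm in \eqref{eq:split} is therefore at most $\sum_{x,x'}\Tr(E_x\beta E_{x'}\beta)=\fro\beta^2$.

\emph{Step 3: averaging over $D_1$ and $D_3$.} For fixed vectors $v_p$ and independent uniform $\zeta_p\in\{\pm1,\pm\mathrm i\}$, expansion gives
\begin{equation}\label{eq:fourth}
\E\Big\|\sum_p\zeta_pv_p\Big\|^4=\Big(\sum_p\|v_p\|^2\Big)^2+\sum_{p\ne q}|\langle v_p,v_q\rangle|^2\le2\Big(\sum_p\|v_p\|^2\Big)^2 .
\end{equation}
The vector $g_{ij}$ has the form $\sum_{p,q}\zeta_p\zeta'_qv_{pq}$, where $\zeta$ and $\zeta'$ are the diagonals of $D_1$ and $D_3$. Apply \eqref{eq:fourth} to $\zeta$, and then to $\zeta'$ with the stacked vectors $(v_{pq})_p$. This gives $\E\|g_{ij}\|^4\le4(\E\|g_{ij}\|^2)^2$. Every entry of $F$ has squared modulus $1/K$, so
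\[
\E\|g_{ij}\|^2=\frac1{K^2}\sum_x\frac{\Tr(E_x\beta E_x\alpha)}{\nu(x)}\le\frac1{K^2}\sum_x\frac{\Tr(E_x\beta)\Tr(E_x\alpha)}{\nu(x)}\le\frac{\Tr\beta}{K^2}.
\]
As $\beta$ has rank at most $K$, we have $(\Tr\beta)^2\le K\fro\beta^2$. Substituting into \eqref{eq:split},
\[
\E\fro C^2\le\Big(16+\frac{4K}{K-1}\Big)\frac{\fro\beta^2}{K^2}\le\frac{21\fro\beta^2}{K^2}.
\]
Finally, average \eqref{eq:tvC} over $D_1$, $D_3$ and $\pi$, using convexity of $\TV$ and Jensen's inequality. The constant is $\sqrt{21\cdot9/8}<5$.
\end{proof}

\subsection{A Single Epoch}

Both lemmas give small errors when the merged operators have small Frobenius norm. We now show that the algorithm maintains this condition.

A subscript $t$ denotes the value after channel $t$. Put $\Delta_t=Y_tY_t^\dagger$, $d_t=\Tr\Delta_t$, $h_t=\Tr H_t$, $w_t=\Tr\tau_t$ and $z_t=h_t+w_t$. Let $Z_t$ be the sum of the errors $Z$ of the merges in step $t$. Then
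\begin{equation}\label{eq:step}
H_t=\Phi_t(H_{t-1})-\Delta_t,\qquad \tau_t=\Phi_t(\tau_{t-1})+\Delta_t+Z_t .
\end{equation}
The operators $\beta$ merged in this step are $A_{t,j}\tau_{t-1}A_{t,j}^\dagger$ for $j\ge1$, together with $\Delta_t$. Let $J_t$ be their sum, and let $B_t$ be the sum of their Frobenius norms. By \eqref{eq:spill},
\begin{equation}\label{eq:JB}
\Tr J_t\le\eta_tw_{t-1}+d_t,\qquad \fro{J_t}\le B_t\le\eta_t\fro{\tau_{t-1}}+d_t/\sqrt k .
\end{equation}

Let $\E_{t-1}$ denote expectation given everything before the merges of step $t$. Each $\beta$ is fixed under this conditioning. The accumulated operator $\alpha$ is random, but $\E_{t-1}\alpha$ is a partial sum of the terms $A_{t,j}\tau_{t-1}A_{t,j}^\dagger$. Hence $\E_{t-1}\alpha\preceq\Phi_t(\tau_{t-1})$. The merge errors are martingale differences, so their second moments add. The formulas of Lemma~\ref{lem:moments} are linear and monotone in $\alpha$. For Hermitian $O$ with $\|O\|\le1$, they give
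\begin{align}
\E_{t-1}(\Tr OZ_t)^2&\le\tfrac2K\Tr\big(O\Phi_t(\tau_{t-1})OJ_t\big)\le\tfrac2K\fro{\Phi_t(\tau_{t-1})}\,B_t,\label{eq:varstep}\\
\max\big\{\E_{t-1}(\Tr Z_t)^2,\ \E_{t-1}\fro{Z_t}^2\big\}&\le\tfrac2K\,w_{t-1}(\eta_tw_{t-1}+d_t).\label{eq:frostep}
\end{align}

We also need the following bound for Hermitian $A$:
\begin{equation}\label{eq:contract}
\fro{\Phi_t(A)}^2\le\gamma_t\fro A^2 .
\end{equation}
The adjoint $\Phi_t^*$ is unital and completely positive, so $\Phi_t^*(A)^2\preceq\Phi_t^*(A^2)$ by the Kadison--Schwarz inequality. Taking traces gives $\fro{\Phi_t^*(A)}^2\le\Tr(A^2\Phi_t(I))\le\gamma_t\fro A^2$. A linear map and its adjoint have the same norm, which proves \eqref{eq:contract}.

\begin{lemma}\label{lem:epoch}
Condition on the state at the start of epoch $e$, after any refresh, and number its channels from $1$. Put $c_e=\exp(2(\lambda_e+1)/K)$ and $y_e=z_0\sqrt{2c_e\kappa}$. Throughout the epoch:
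\begin{enumerate}
\item[(i)] $\E z_t^2\le c_ez_0^2$;
\item[(ii)] $\E\fro{\tau_t}^2\le y_e^2$ and $\E\fro{\Phi_t(\tau_{t-1})}^2\le y_e^2$;
\item[(iii)] $\sum_t(\E B_t^2)^{1/2}\le(\lambda_e+1)y_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within an epoch the head evolves deterministically, so the $\Delta_t$ are fixed. Trace preservation gives $h_t=h_0-\sum_{s\le t}d_s$, and hence $\sum_sd_s\le h_0$.

(i) Let $\bar w_t=(\E w_t^2)^{1/2}$. By \eqref{eq:step} and \eqref{eq:frostep},
\[
\bar w_t^2\le(\bar w_{t-1}+d_t)^2+\tfrac2K(\eta_t\bar w_{t-1}^2+\bar w_{t-1}d_t)
\le\Big[\big(1+\tfrac{\eta_t}K\big)\bar w_{t-1}+\big(1+\tfrac1K\big)d_t\Big]^2 .
\]
Iterating gives $\bar w_t\le\sqrt{c_e}\,(w_0+\sum_{s\le t}d_s)$. Therefore $(\E z_t^2)^{1/2}\le h_t+\bar w_t\le\sqrt{c_e}\,z_0$.

(ii) Write $\Phi_{s\to t}=\Phi_t\circ\dots\circ\Phi_{s+1}$. Unrolling \eqref{eq:step},
\[
\tau_t=\Big[\Phi_{0\to t}(\tau_0)+\sum_{s\le t}\Phi_{s\to t}(\Delta_s)\Big]+\sum_{s\le t}\Phi_{s\to t}(Z_s).
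\]
The bracket is deterministic. Inequality \eqref{eq:refresh} holds for $\tau_0$, also in the first epoch, where $\tau_0=0$. With \eqref{eq:spill} and \eqref{eq:contract}, it bounds the Frobenius norm of the bracket by
\[
\sqrt{\Gamma/k}\,\big(\sqrt{w_0h_0}+h_0\big)\le z_0\sqrt{2\Gamma/k}.
\]
The remaining terms are martingale differences. By \eqref{eq:frostep}, \eqref{eq:contract} and $\bar w_s\le\sqrt{c_e}\,z_0$, their total second moment is at most $2\Gamma c_e(\lambda_e+1)z_0^2/K$. Adding the two contributions gives $\E\fro{\tau_t}^2\le2c_e\kappa z_0^2$. The operator $\Phi_t(\tau_{t-1})$ has the same expansion without the terms $s=t$, so the same bound holds for it.

(iii) By \eqref{eq:JB} and (ii), the sum is at most $\lambda_ey_e+z_0/\sqrt k$. Since $\kappa\ge1/k$, we have $z_0/\sqrt k\le y_e$.
\end{proof}

\subsection{The Full Circuit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
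The initial trace is $1$, and a refresh preserves the trace. Applying Lemma~\ref{lem:epoch}(i) to successive epochs gives, without conditioning,
\begin{equation}\label{eq:y}
\E y_e^2\le2\kappa\prod_{e'\le e}c_{e'}\le2\kappa\exp(2\Lambda/K)\le2\kappa\exp(1/5)\le\tfrac52\kappa .
\end{equation}

(a) By \eqref{eq:step}, $\hat\rho_t=\Phi_t(\hat\rho_{t-1})+Z_t$, so $\E\hat\rho=\rho$. Moreover,
\[
\Tr O(\hat\rho-\rho)=\sum_t\Tr O_tZ_t,\qquad O_t=\Phi_{t\to G}^*(O),\qquad \|O_t\|\le1 .
\]
The summands are martingale differences. By \eqref{eq:varstep}, Cauchy--Schwarz and Lemma~\ref{lem:epoch}(ii,iii), epoch $e$ contributes at most $\frac2K(\lambda_e+1)\E y_e^2$ to the variance. Summing with \eqref{eq:y} gives $5\kappa\Lambda/K$.

(b) Let $\{E_x\}$ be the final measurement, and put $O=\sum_xf(x)E_x$ and $z=\Tr\hat\rho$. The conditional mean of the dataset average is $\hat f=\sum_x\hat P(x)f(x)$, and it satisfies $z\hat f=\Tr O\hat\rho$ and $|\hat f|\le1$. Hence
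\[
|\hat f-\Tr O\rho|\le|\Tr O\hat\rho-\Tr O\rho|+|z-1| .
\]
Applying (a) to $O$ and to $I$ gives $\E(\hat f-\Tr O\rho)^2\le20\kappa\Lambda/K$. The conditional variance of the dataset average adds at most $1/M$.

(c) Put $m=2M$. During the merges of step $t$, consider the operator obtained by summing $H_t$, the current $XX^\dagger$, and $YY^\dagger$ over the blocks not yet merged. Let $\nu(x)$ be its trace against $\Phi_{t\to G}^*(E_x)$. These operators form a measurement. The function $\nu$ starts at $P$, ends at $\nu_{\mathrm{out}}(x)=\Tr E_x\hat\rho$, and changes only at merges.

Given the past, each merge is an instance of Lemma~\ref{lem:tv}. By convexity of $\TV$, it moves the mixture $\E\Poi(m\nu)$ by at most $5m\,\E\fro\beta/K$. The triangle inequality, Lemma~\ref{lem:epoch}(iii) and \eqref{eq:y} give
\[
\TV\big(\E\Poi(m\nu_{\mathrm{out}}),\Poi(mP)\big)\le\frac{5m}K\sum_t\E B_t\le\frac{10M\Lambda}{K}\sqrt{\frac{5\kappa}2}\le\frac{16M\Lambda\sqrt\kappa}K=:\varepsilon_0 .
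\]

It remains to pass from Poisson counts to exactly $M$ shots. Let $\mathcal K$ be the random map that fails if there are fewer than $M$ counts in total, and otherwise lists $M$ of them, drawn uniformly without replacement. Applied to $\Poi(m\nu_{\mathrm{out}})$ for fixed $\hat\rho$, and conditioned on success, it outputs $\hat P^{\otimes M}$. Applied to $\Poi(mP)$, it fails with probability at most $e^{-M/4}$ by the Chernoff bound. For every set $\mathcal S$ of $M$-tuples, therefore,
\[
\E\hat P^{\otimes M}(\mathcal S)\ge\big[\mathcal K\,\E\Poi(m\nu_{\mathrm{out}})\big](\mathcal S)
\ge\big[\mathcal K\Poi(mP)\big](\mathcal S)-\varepsilon_0\ge P^{\otimes M}(\mathcal S)-e^{-M/4}-\varepsilon_0 .
\]
Maximizing the difference over $\mathcal S$ proves (c).
\end{proof}

\subsection{Statevector Count and Running Time}\label{sec:cost}

We count exact arithmetic operations and charge $O(s^3)$ for an $s\times s$ Hermitian eigendecomposition. Let $\mu\in(1,2]$ be such that a shrink or refresh on $s$ columns costs $O(Ns^\mu)$. Besides the eigendecomposition, each needs one Gram matrix and one product with an $s\times s$ matrix. Splitting the $N$ rows into blocks gives three options, where $\theta>0$ is arbitrarily small.
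\begin{itemize}
\item Ordinary multiplication gives $\mu=2$ for $s=O(N)$. This is no restriction, since for $K\ge N$ the exact density matrix already costs $O(GNK)$.
\item Fast square multiplication gives $\mu=\omega-1+\theta$ for $s^2=O(N)$. The exponent satisfies $\omega<2.372$ \cite{alman}, and a recent preprint reports $\omega\le9/4$ \cite{openai}.
\item Let $\omega(1,1,p)$ be the exponent of matrix products with dimensions $s,s,s^p$, in any order. Lotti and Romani \cite{lotti} proved that $\omega(1,1,p)-p\to1$ as $p\to\infty$. Hence $\mu=1+\theta$ whenever $N\ge s^{p}$, for a constant $p=p(\theta)$. This option is of theoretical interest only.
\end{itemize}
Computing $\hat P$ costs $O(NK)$, and each shot then costs $O(n)$ by binary search. The total time is
\begin{equation}\label{eq:time}
O\big(GN(K\log K+k^\mu)+(R-1)NK^\mu+Mn\big).
\end{equation}
Below, $0<\varepsilon<1$ and $M\ge\max(1+\lambda,4\ln(2/\varepsilon))$, so that $e^{-M/4}\le\varepsilon/2$. Implied constants may depend on $r$ and $\theta$.

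\begin{corollary}[Fewest statevectors]\label{cor:any}
For any circuit, CTBE meets (E) with $L=O(\sqrt{(1+\lambda)M})$ and meets (S) with $L=O(((1+\lambda)M/\varepsilon)^{2/3})$. Its running time is $O(G2^nL^\mu+Mn)$.
\end{corollary}

\begin{proof}
End each epoch as soon as its sum of $\eta_t$ reaches $1$. Then $R\le\lambda+1$ and $\Lambda\le2\lambda+1$. Since $\eta_t\le r-1$ and $\gamma_t\le1+\eta_t$, we also have $\ell\le r$ and $\Gamma\le3r$. With $k=\lfloor K/r\rfloor$, it follows that $\kappa=O(1/K)$. The excess MSE in Theorem~\ref{thm:main}(b) is $O(\Lambda/K^2)$, and the first term in (c) is $O(M\Lambda/K^{3/2})$. The stated sizes make these at most $1/M$ and $\varepsilon/2$, respectively. They also allow $K\ge10\Lambda$, because $M\ge1+\lambda$. The time follows from \eqref{eq:time} and $R\le G$.
\end{proof}

With $\mu=2$, Corollary~\ref{cor:any} saves statevectors but not time. The remedy is to use a much smaller head, since the tail needs only Hadamard transforms.

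\begin{corollary}[Sublinear time with ordinary multiplication]\label{cor:unital}
Let $\Gamma=\prod_{t=1}^G\gamma_t$, which equals $1$ for unital noise and is at most $e^\lambda$ in general. CTBE meets (E) with
$L=O(\Gamma(1+\lambda)M^{\mu/(\mu+1)})$
and meets (S) with
$L=O(\Gamma(1+\lambda)(M/\varepsilon)^{2\mu/(2\mu+1)})$.
Its running time is $O(G2^nL\log L+Mn)$. For $\mu=2$, the two exponents are $2/3$ and $4/5$.
\end{corollary}

\begin{proof}
Use one epoch, so that $\Lambda=\ell+1=\lambda+1$. Let $K$ be the least power of two that is at least $\max(46,r)\,\Gamma\Lambda k^\mu$. The hypotheses of Theorem~\ref{thm:main} hold, and $\kappa\le2\Gamma/k$. The excess MSE is at most $40\Gamma\Lambda/(kK)\le k^{-(\mu+1)}$, so $k=\lceil M^{1/(\mu+1)}\rceil$ gives (E). The first term in (c) is at most $\frac{16\sqrt2}{46}Mk^{-(\mu+1/2)}$, so $k=\lceil(M/\varepsilon)^{2/(2\mu+1)}\rceil$ gives (S). The time follows from \eqref{eq:time}, since $R=1$ and $k^\mu\le K$.
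\end{proof}

\subsection{Limits of Trajectory and Low-Rank Methods}\label{sec:lower}

Given $L$, choose $n$ with $2L\le N<4L$. Consider the circuit that flips each qubit with probability $1/2$. It has $\rho=I/N$ and $\lambda=n/2=O(\log L)$.

\begin{proposition}\label{prop:lower}
For this circuit, the following hold.
\begin{enumerate}
\item[(a)] Suppose that all shots are drawn from at most $L$ trajectories, selected and weighted by any rule. Then some parity function has MSE at least $1/(2L)$, and the dataset is at total variation distance at least $1-2^{4L-M}$ from $P^{\otimes M}$.
\item[(b)] For any random density matrix $\tilde\rho$ of rank at most $L$, some Pauli operator $O$ satisfies $\E(\Tr O\tilde\rho-\Tr O\rho)^2\ge1/(8L^2)$.
\item[(c)] There is an absolute constant $C_0$ such that, for any such $\tilde\rho$, some fixed basis has the following property. If $M\ge C_0L^{3/2}$ shots are drawn in that basis from one realization of $\tilde\rho$, their law is at total variation distance at least $1/40$ from that of independent shots from $\rho$.
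\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every trajectory is a basis state, so the normalized empirical distribution $\tilde P$ is supported on at most $L$ strings. By Parseval's identity, the squared error averaged over all $N$ parity functions is $\|\tilde P-P\|_2^2\ge1/L-1/N\ge1/(2L)$. Taking expectations proves the first claim. For the second, $M$ independent uniform strings take at most $L$ values with probability at most $\binom NL(L/N)^M\le2^{4L-M}$.

(b) Put $A=\tilde\rho-I/N$. Then $\Tr A^2\ge1/L-1/N\ge1/(2L)$. The average of $(\Tr OA)^2$ over all $N^2$ Pauli operators is $\Tr A^2/N\ge1/(8L^2)$. Taking expectations proves the claim.

(c) Fix $\tilde\rho$, and take a Haar-random basis $\{\varphi_x\}$. Put $q_x=\langle\varphi_x|A|\varphi_x\rangle$. Since $\Tr A=0$, the moment formulas for a Haar-random vector give
\[
\E q_x^2=\frac{\Tr A^2}{N(N+1)},\qquad
\E q_x^4=\frac{3(\Tr A^2)^2+6\Tr A^4}{N(N+1)(N+2)(N+3)}\le9(\E q_x^2)^2 .
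\]
The squared $\ell_2$ distance from uniform, $\mathcal D=\sum_xq_x^2$, thus has $\E\mathcal D\ge1/(4LN)$ and, by Cauchy--Schwarz, $\E\mathcal D^2\le9(\E\mathcal D)^2$. The Paley--Zygmund inequality gives $\mathcal D\ge1/(8LN)$ with probability at least $1/36$. By averaging, some fixed basis has this property with probability at least $1/36$ over $\tilde\rho$.

By \cite[Theorem 1]{dgpp}, $3200\sqrt N/a^2$ samples distinguish $\mathcal D\le a^2/(2N)$ from $\mathcal D\ge a^2/N$ with probability at least $3/4$. Take $a^2=1/(8L)$, and reduce the error probability to $10^{-3}$ by a majority vote over a constant number of repetitions. This uses $O(L^{3/2})$ shots. The test rejects independent shots from $\rho$ with probability at most $10^{-3}$, and rejects shots from $\tilde\rho$ with probability at least $0.999/36$. The difference exceeds $1/40$.
\end{proof}

By (a), a trajectory method needs $L\ge M/4$ in the worst case to meet (E), or to meet (S) with $\varepsilon<1/2$. The argument is unchanged if any circuit of Toffoli gates is appended, so it is not specific to Clifford circuits. By (b) and (c), the exponents $1/2$ and $2/3$ in Corollary~\ref{cor:any} cannot be lowered by any method that, like CTBE, builds a low-rank state without reference to the measurement. These bounds concern the stated classes of methods, and they are not lower bounds on running time in general.

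To indicate the size of the constants, we evaluate the bounds at the budget of \cite{ptsbe}, namely $10^6$ statevectors and $10^{12}$ shots. Consider circuits with unital noise, $r=2$ and $\lambda\le10.5$. With one epoch, $K=2^{19}$ and $k=2^{18}$, CTBE has MSE below $1.2\times10^{-8}$ for every such circuit and every $f$. On the $21$-qubit circuit above, which belongs to this class, every trajectory method has MSE at least $5\times10^{-7}$ for some $f$. The ratio of these two bounds grows linearly with the budget, up to logarithmic factors.

\section{Conclusion}

We introduced CTBE, which draws large batches of shots from few statevectors while provably retaining their statistical value. For arbitrary noisy circuits, it lowers the required number of statevectors from order $M$ to order $M^{1/2}$ for estimation, and to order $M^{2/3}$ for datasets that are close to independent. Both exponents are optimal for low-rank methods that do not depend on the measurement. For unital noise, the cost of state evolution is sublinear in $M$ with ordinary linear algebra.

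The improvement is asymptotic, and we have not implemented the method or measured a speedup. CTBE stores its statevectors simultaneously, which at 35 qubits and the budget above exceeds the memory of existing machines. For estimation, memory can be traded for time by averaging independent runs, since $\hat\rho$ is unbiased. Each recorded mid-circuit outcome or label bit costs an additional qubit, and criterion (S) is met to accuracy $\varepsilon$ rather than exactly. Existing methods remain preferable when few distinct trajectories occur, when full error histories are needed, or when the circuit is near-Clifford, as in the distillation benchmarks of \cite{ptsbe}. Smaller constants, finite-precision analysis and a tensor network version are left to future work.

\begin{thebibliography}{99}
\bibitem{bausch} J. Bausch et al. Learning high-accuracy error decoding for quantum processors. \emph{Nature} 635, 834 (2024).
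\bibitem{dalibard} J. Dalibard, Y. Castin, and K. M{\o}lmer. Wave-function approach to dissipative processes in quantum optics. \emph{Phys. Rev. Lett.} 68, 580 (1992).
\bibitem{ptsbe} T. L. Patti, T. Nguyen, J. G. Lietz, A. J. McCaskey, and B. Khailany. Augmenting simulated noisy quantum data collection by orders of magnitude using pre-trajectory sampling with batched execution. \emph{SC '25}; arXiv:2504.16297 (2025).
\bibitem{ptsbetn} T. L. Patti et al. Accelerating quantum tensor network simulations with unified path variations and non-degenerate batched sampling. arXiv:2604.08467 (2026).
\bibitem{follet} L. Follet et al. General noise channels and mid-circuit measurements for pre-trajectory sampling with batched execution. arXiv:2611.23923 (2026).
\bibitem{tusq} S. Dangwal, T. Oberoi, A. Sailopal, D. Shah, and F. T. Chong. Noisy quantum simulation using tracking, uncomputation and sampling. arXiv:2508.04880 (2025).
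\bibitem{stim} C. Gidney. Stim: a fast stabilizer circuit simulator. \emph{Quantum} 5, 497 (2021).
\bibitem{clifft} B. A. Chase and F. Labib. Clifft: fast exact simulation of near-Clifford quantum circuits. arXiv:2604.27058 (2026).
\bibitem{takada} Y. Takada, S. D. Bartlett, and D. J. Williamson. Exact efficient simulation of noisy logical magic states using Clifford stabilizers. arXiv:2609.16929 (2026).
\bibitem{pilot} G. Kalachev, P. Mosharev, Z. Zou, P. Panteleev, and M.-H. Yung. Pilot-wave simulator: exact classical sampling from ideal and noisy quantum circuits up to hundreds of qubits. arXiv:2510.24218 (2025).
\bibitem{lret} Y.-T. Chen, C. Farquhar, and R. M. Parrish. Low rank density matrix evolution for noisy quantum circuits. arXiv:2009.06657 (2020).
\bibitem{lebris} C. Le Bris, P. Rouchon, and J. Roussel. Adaptive low-rank approximation and denoised Monte-Carlo approach for high-dimensional Lindblad equations. arXiv:1509.07960 (2015).
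\bibitem{hutch} R. A. Meyer, C. Musco, C. Musco, and D. P. Woodruff. Hutch++: optimal stochastic trace estimation. \emph{SOSA} (2021).
\bibitem{fd} E. Liberty. Simple and deterministic matrix sketching. \emph{KDD} (2013).
\bibitem{benzing} F. Benzing, M. M. Gauy, A. Mujika, A. Martinsson, and A. Steger. Optimal Kronecker-sum approximation of real time recurrent learning. \emph{ICML} (2019).
\bibitem{qsd} N. Gisin and I. C. Percival. The quantum-state diffusion model applied to open systems. \emph{J. Phys. A} 25, 5677 (1992).
\bibitem{decoupling} P. Hayden, M. Horodecki, A. Winter, and J. Yard. A decoupling approach to the quantum capacity. \emph{Open Syst. Inf. Dyn.} 15, 7 (2008).
\bibitem{ailon} N. Ailon and B. Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39, 302 (2009).
\bibitem{axelrod} B. Axelrod, S. Garg, V. Sharan, and G. Valiant. Sample amplification: increasing dataset size even when learning is impossible. \emph{ICML} (2020).
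\bibitem{ingster} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer (2003).
\bibitem{alman} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA} (2025).
\bibitem{openai} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math (2026).
\bibitem{lotti} G. Lotti and F. Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theor. Comput. Sci.} 23, 171 (1983).
\bibitem{dgpp} I. Diakonikolas, T. Gouleakis, J. Peebles, and E. Price. Collision-based testers are optimal for uniformity and closeness. arXiv:1611.03579 (2016).
\end{thebibliography}

\end{document}
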